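\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\SH}{{\mathbf{SH}}}
\newcommand{\Sm}{{\mathcal Sm}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Sus}{\Sigma^{\infty}_s}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
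\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Stable $\aone$-homotopy and rational points in families}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth proper scheme over an excellent regular base of dimension $d$ has a rational section if and only if its $(\lfloor d/2\rfloor+1)$-fold fiberwise join has an $S^1$-stable section. Without properness or regularity, the $(d+1)$-fold join detects Laurent series points in the fibers. Both numbers are optimal.
\end{abstract}

\section{Introduction}
Suppose $S$ is a Noetherian scheme and $X$ is a smooth $S$-scheme. When $S$ is the spectrum of a field $k$ and $X$ is proper, Asok and Haesemeyer proved that $X(k)$ is non-empty precisely when the structure map of $X$ splits as a map of motivic $S^1$-spectra \cite[Theorem 1]{AH}. Shimizu \cite{Shimizu}, assuming resolution of singularities, and Koizumi \cite{Koizumi}, in general, refined this by showing that the $0$-th $\aone$-homology sheaf of $X$ is free on $R$-equivalence classes. This note determines what the detection theorem becomes over a base of any dimension, with or without properness. It turns out that $X$ must be replaced by an iterated join, and we find the exact number of factors required.

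Write $\SH^s_S$ for the stable $\aone$-homotopy category of $S^1$-spectra over $S$, $\Sus$ for the $\aone$-localized suspension spectrum, and $\bpi_0^s$ for its $0$-th Nisnevich homotopy sheaf. The {\em $n$-fold fiberwise join} of $X$ is the space
\[
X^{*n} := \operatorname*{hocolim}_{\emptyset\neq J\subset\{1,\dots,n\}} X^J,
\]
where products are taken over $S$ and the transition maps are projections. In particular $X^{*1}=X$. A {\em stable section} of a space $\mathcal X$ is a right inverse of $\Sus\mathcal X_+\to\Sus S_+$ in $\SH^s_S$.

\begin{thmintro}
\label{thm:proper}
If $S$ is a connected excellent regular scheme of dimension $d$ and $X$ is smooth and proper over $S$, then the following conditions are equivalent:
\begin{itemize}
\item[i)] the generic fiber of $X$ has a rational point,
\item[ii)] $X^{*n}$ has a stable section for $n=\lfloor d/2\rfloor+1$, and
\item[iii)] for some $n$, the morphism $\bpi_0^s(X^{*n}_+)\otimes\Q\to\bpi_0^s(S_+)\otimes\Q$ is an epimorphism.
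\end{itemize}
\end{thmintro}

The case $d=0$ contains the theorem of Asok and Haesemeyer. Over a field, (i) $\Longrightarrow$ (ii) is obvious. For $d\geq2$ it is the hard implication, because a rational section need not extend over $S$. Properness, regularity and excellence can all be dropped if more factors are allowed.

\begin{thmintro}
\label{thm:general}
If $S$ is a Noetherian scheme of dimension $d$ and $f:X\to S$ is smooth of finite type, then the following conditions are equivalent:
\begin{itemize}
\item[i)] for every $s\in S$, the fiber $X_s$ has a point with values in $\kappa(s)((t))$,
\item[ii)] $X^{*(d+1)}$ has a stable section,
\item[iii)] for some $n$, the morphism $\bpi_0^s(X^{*n}_+)\otimes\Q\to\bpi_0^s(S_+)\otimes\Q$ is an epimorphism, and
\item[iv)] the functor $f^*:\SH^s_S\to\SH^s_X$ is conservative.
\end{itemize}
For proper $f$, condition \textup{(i)} says that every fiber has a rational point.
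\end{thmintro}

One would like to have $X$ itself in (ii), at least locally on $S$ or with $\Q$-coefficients. The next result shows that not even one factor can be saved. Recall that a field $k$ is {\em large} if every smooth $k$-curve with a rational point has infinitely many. Equivalently, every $k$-variety with a $k((t))$-point has a $k$-point \cite[Proposition 1.1]{Pop}. Finite fields and number fields are not large.

\begin{thmintro}
\label{thm:sharp}
Let $d\geq1$.
\begin{itemize}
\item[a)] Let $k$ be an infinite field and $S=\Spec\OO_{\A^d_k,0}$, with $d\geq 2$. There is a smooth projective $S$-scheme $X$ whose generic fiber has a rational point, such that $X^{*\lfloor d/2\rfloor}$ has no stable section, even with $\Q$-coefficients.
\item[b)] Let $S$ be a regular henselian local scheme of dimension $d$ whose residue field is not large. There is a smooth affine $S$-scheme $X$ satisfying the conditions of Theorem \ref{thm:general}, such that $X^{*d}$ has no stable section, even with $\Q$-coefficients.
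\item[c)] There are a projective complex variety $S$ of dimension $d$ and a finite \'etale $S$-scheme $X$ satisfying the conditions of Theorem \ref{thm:general}, such that $X^{*d}$ has no stable section.
\end{itemize}
\end{thmintro}

Thus the optimal number jumps from $\lfloor d/2\rfloor+1$ to $d+1$ as soon as either properness or regularity is removed. The hypothesis on the residue field in (b) is necessary: if it is large, then (i) and Hensel's lemma give an actual section of $X$.

\begin{remintro}
The least $n$ for which $X^{*n}$ has a stable section is an analog of Schwarz's genus of a fibration \cite{Schwarz}. Over a $d$-dimensional complex, the genus is at most $d+1$ if the fiber is non-empty, and at most $\lfloor d/2\rfloor+1$ if the fiber is connected. In Theorem \ref{thm:proper} the fibers need not be $\aone$-connected. Instead, a rational section selects an $R$-equivalence class in each fiber, and these classes play the role of a connected subfibration.
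\end{remintro}

\subsubsection*{Relationship with other work}
Testing for points by means of birational sheaves is the idea of \cite{AH}. Lemma \ref{lem:strata} is a standard tensor-nilpotence argument (see \cite{Mathew} for this circle of ideas), and Lemma \ref{lem:laurent} adapts the proof of \cite[Lemma 6.1.4]{MStable}. Specialization of $R$-equivalence over discrete valuation rings is known from work of Koll\'ar \cite{Kollar}, Madore, and Asok--Morel \cite[\S 6.2]{AM}. The version for regular local rings proved below is close to Gabber's letter in \cite[Appendix B]{KS}. For other relative results, see \cite{DMO} on $\aone$-contractibility and \cite{Maity} on the birational localization.

\section{Proofs of Theorems \ref{thm:proper} and \ref{thm:general}}
All schemes are separated and Noetherian of finite dimension, and $\Sm_S$ is the category of smooth $S$-schemes of finite type. We model $\SH^s_S$ by the $\aone$-invariant presheaves of spectra on $\Sm_S$ that vanish on $\emptyset$ and take elementary distinguished squares to homotopy cartesian squares. Write $\one=\Sus S_+$ and $[-,-]$ for morphisms, so that $[\Sus U_+,E]=\pi_0E(U)$. For $g:T\to S$, the pullback $E_T=g^*E$ is monoidal and sends $\Sus U_+$ to $\Sus (U_T)_+$. Its right adjoint is given by $(g_*E)(U)=E(U_T)$. If $g$ is smooth, then $g^*$ is restriction, and it has a left adjoint $g_\sharp$ satisfying the projection formula. We use two further facts.

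\begin{itemize}
\item {\em Localization} (\cite[\S 3 Theorem 2.21]{MV}, \cite[\S 4.5.3]{Ayoub}). If $i$ is a closed immersion with open complement $j$, then $i_*$ is fully faithful and $j_\sharp j^*E\to E\to i_*i^*E$ is a cofiber sequence. In particular, $i^*$ and $j^*$ are jointly conservative, and pullback to $S_{\rm red}$ is an equivalence.
\item {\em Continuity} (see \cite[\S 1]{SS}). If $T$ is a cofiltered limit of smooth $S$-schemes $T_\alpha$ with affine transition maps, then $[\one,E_T]=\operatorname{colim}_\alpha[\one,E_{T_\alpha}]$.
\end{itemize}

\subsubsection*{The Euler class}
For $X\in\Sm_S$, define $Q$ and $e=e_X$ by the cofiber sequence
\[
\Sus X_+\longrightarrow\one\stackrel{e}{\longrightarrow}Q.
\]
This construction commutes with base change. The total cofiber of the cube $J\mapsto\Sus X^J_+$, $J\subset\{1,\dots,n\}$, is $Q^{\wedge n}$. Hence there is a cofiber sequence
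\[
\Sus X^{*n}_+\longrightarrow\one\stackrel{e^{n}}{\longrightarrow}Q^{\wedge n},
\]
where $e^n$ is the $n$-th smash power. Therefore $X^{*n}$ has a stable section if and only if $e^n=0$. It has one with $\Q$-coefficients if and only if $e^n$ is torsion.

\begin{lem}
\label{lem:strata}
If $S=Z_0\supset Z_1\supset\dots\supset Z_n=\emptyset$ are closed subsets and $e$ vanishes on each reduced scheme $Z_r\setminus Z_{r+1}$, then $e^n=0$.
\end{lem}

\begin{proof}
Let $i$ be the inclusion of $Z_1$ and $j$ that of its complement, so $j^*e=0$. By induction $i^*e^{n-1}=0$. By localization, $e^{n-1}$ factors through $F=j_\sharp j^*Q^{\wedge (n-1)}$. Then $e^n$ factors through $F\wedge e=j_\sharp(j^*Q^{\wedge(n-1)}\wedge j^*e)=0$.
\end{proof}

\subsection{Birationality and Laurent series points}
\begin{defn}
A presheaf on a category of connected regular schemes is {\em birational} if it takes dense open immersions to bijections. Presheaves of abelian groups are extended to disconnected schemes by taking the direct sum over components.
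\end{defn}

The following is a relative form of \cite[Lemma 2.4]{AH}.

\begin{lem}
\label{lem:birational}
If $T$ is regular and $M$ is a birational, $\aone$-invariant presheaf of abelian groups on connected smooth $T$-schemes, then the presheaf of Eilenberg--MacLane spectra $HM:U\mapsto H(M(U))$ belongs to $\SH^s_T$.
\end{lem}

\begin{proof}
Consider a distinguished square given by an open subscheme $U$ of a connected scheme $W$ and an \'etale map $V\to W$. If $U$ is empty, then $V\cong W$. Otherwise $U\subset W$ and $U\times_WV\subset V$ are both dense. In either case $M$ inverts two parallel arrows, so the resulting square of spectra is homotopy cartesian.
\end{proof}

\begin{lem}
\label{lem:laurent}
If $k$ is a field and $X\in\Sm_k$ has a $k((t))$-point, then $e_X=0$.
\end{lem}

\begin{proof}
By Greenberg's theorem \cite{Greenberg}, a system of polynomial equations over the henselization $\OO^h_{\aone,0}$ that is soluble in $k[[t]]$ is soluble in $\OO^h_{\aone,0}$. Clearing denominators in an affine chart, we obtain a point of $X$ over the fraction field of $\OO^h_{\aone,0}$. So there are an \'etale map $C\to\aone$ whose fiber over $0$ is a single rational point $c$, and a morphism $C\setminus c\to X$.

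The class $e\in\pi_0Q(\Spec k)$ vanishes on $X$, hence on $C\setminus c$. The Mayer--Vietoris sequence for the distinguished square formed by $C$ and $\gm$ gives $\xi\in\pi_0Q(\aone)$ with $\xi|_C=e|_C$ and $\xi|_{\gm}=0$. By $\aone$-invariance, $e=\xi|_0=\xi|_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume (i), and let $Z\subset S$ be a reduced closed subscheme. By Lemma \ref{lem:laurent}, $e$ vanishes at the generic points of $Z$. By continuity it vanishes on a dense open subset of $Z$. So Lemma \ref{lem:strata} applies with $n=d+1$, which proves (ii).

Clearly (ii) implies (iii). It also implies (iv). Indeed, if $f^*E=0$, then $\Sus X^r_+\wedge E=0$ for all $r\geq1$. Hence $\Sus X^{*(d+1)}_+\wedge E=0$, and $E$ is a retract of this object.

Now suppose (i) fails at $s$, and set $k=\kappa(s)$. For connected $W\in\Sm_k$, put $M(W)=\Q$ if $W$ has a $k((t))$-point, and $M(W)=0$ otherwise. This defines an $\aone$-invariant quotient of the constant presheaf $\Q$. It is birational because, by the implicit function theorem, the $k((t))$-points of $W$ are Zariski dense as soon as one exists. Let $E\in\SH^s_S$ be the direct image of $HM$, so that $E(U)=H(M(U_s))$.

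We have $E(U)=0$ whenever $U$ maps to $X$. Thus $f^*E=0$ while $\pi_0E(S)=\Q$, and (iv) fails. Moreover, the map $\one\to E$ given by $1\in\Q$ vanishes on each $\Sus X^{*n}_+$. It induces a map $\bpi_0^s(S_+)\otimes\Q\to\bpi_0(E)$ that is non-zero on the stalk at $s$, so (iii) fails as well.

The last assertion of the theorem is the valuative criterion of properness.
\end{proof}

\subsection{Specialization of $R$-equivalence classes}
In this subsection $X$ is proper over $S$, and all rings and points are taken over $S$. For a field $F$, the set $X(F)/R$ is the quotient of $X(F)$ by the equivalence relation generated by $h(0)\sim h(1)$ for $h:\pone_F\to X$.

Let $A$ be a regular local ring with fraction field $K$ and residue field $\kappa$, and let $\bx=(x_1,\dots,x_n)$ be a regular system of parameters. Applying the valuative criterion successively to the rings $(A/(x_1,\dots,x_{i-1}))_{(x_i)}$ gives a map
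\[
\spe_{\bx}:X(K)\longrightarrow X(\kappa).
\]
This is the usual proof of the Lang--Nishimura lemma. For $n\geq2$, the sequence $\bx^\dagger=(x_1/x_n,\dots,x_{n-1}/x_n,x_n)$ is a regular system of parameters at a $\kappa$-point of the blow-up of the closed point of $\Spec A$. It defines the strict transform of the flag defined by $\bx$, so $\spe_{\bx^\dagger}=\spe_{\bx}$.

\begin{lem}
\label{lem:sp}
The map $\spe_{\bx}$ induces a map $\spe_A:X(K)/R\to X(\kappa)/R$ that is independent of $\bx$. Furthermore:
\begin{itemize}
\item[a)] if $A/\fp$ is regular, then $\spe_A=\spe_{A/\fp}\circ\spe_{A_\fp}$;
\item[b)] if $A'$ is the local ring of the blow-up of the closed point at a point of the exceptional divisor, then $\spe_{A'}$ is $\spe_A$ followed by extension of the residue field.
\end{itemize}
\end{lem}

\begin{proof}
{\em Step 1: if $n=2$ and $\sigma\in X(K)$, the class of $\spe_{\bx}(\sigma)$ is independent of $\bx$.} The rational map $\sigma$ becomes a morphism after finitely many blow-ups of closed points \cite[Tag 0AHI]{Stacks}, and we induct on their number. If none is needed, $\spe_{\bx}(\sigma)$ is the value of $\sigma$ at the closed point. Otherwise blow up once. Specializing $\sigma$ along the exceptional curve gives a morphism $h:\pone_\kappa\to X$. The induction hypothesis, applied at the point with parameters $\bx^\dagger$, gives
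\[
\spe_{\bx}(\sigma)=\spe_{(x_1/x_2,\,x_2)}(\sigma)\sim\spe_{(x_2,\,x_1/x_2)}(\sigma).
\]
The right side is the value of $h$ at a $\kappa$-point, and all such values are $R$-equivalent.

{\em Step 2: $\spe_{\bx}$ preserves $R$-equivalence.} It suffices to treat a discrete valuation ring $A$ with uniformizer $x$. View $h:\pone_K\to X$ as a $K(t)$-point, and let $\bar h:\pone_\kappa\to X$ be its specialization along $A[t]_{(x)}$. For $\epsilon=0,1$, Step 1 for the ring $A[t]_{(x,t-\epsilon)}$ gives $\spe_x(h(\epsilon))\sim\bar h(\epsilon)$. Hence $\spe_x(h(0))\sim\spe_x(h(1))$.

{\em Step 3: independence of $\bx$.} Let $n\geq2$. By induction, applied to $A/(x_1)$, the induced map depends only on $x_1$. If $x_1$ and $x_1'$ are linearly independent in $\fm_A/\fm_A^2$, extend them to a regular system $(x_1,x_1',x_3,\dots,x_n)$. Step 1 for $A_{(x_1,x_1')}$ and Step 2 allow us to exchange the first two entries. If they are dependent, compare both with $x_2$. Assertion (a) follows by choosing $\bx$ with an initial segment generating $\fp$.

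{\em Step 4: proof of \textup{(b)}.} We may assume $n\geq 2$. Let $\tau$ be the specialization of $\sigma\in X(K)$ along the exceptional divisor ${\mathbb P}^{n-1}_\kappa$. For any field $F$, a point of $X(F(t))$ extends to a morphism $\pone_F\to X$, so it is $R$-equivalent over $F(t)$ to its value at $0$. Repeating this, we see that $\tau$ is $R$-equivalent to a constant point $c\in X(\kappa)$. By (a) and Step 2, $\spe_{A'}(\sigma)$ is the class of $c$ for every $A'$. Taking for $A'$ the local ring with parameters $\bx^\dagger$ shows that $c$ represents $\spe_A(\sigma)$.
\end{proof}

Suppose now that $S$ is connected, excellent and regular, and that $\sigma$ is a rational point of the generic fiber of $X$. For $s\in S$, set $\sigma_s:=\spe_{\OO_{S,s}}(\sigma)\in X(\kappa(s))/R$.

\begin{cor}
\label{cor:branches}
Let $Z\subset S$ be an integral closed subscheme with generic point $z$, and let $y\in Z$ satisfy $\dim\OO_{Z,y}=1$. If $V$ is the local ring of the normalization of $Z$ at a point above $y$, then $\spe_V(\sigma_z)$ is the image of $\sigma_y$.
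\end{cor}

\begin{proof}
The curve $\Spec\OO_{Z,y}$ has finite normalization. Its strict transform therefore becomes regular after finitely many blow-ups of closed points, starting from $\Spec\OO_{S,y}$ \cite[Tag 0BI4]{Stacks}. The resulting regular scheme has a local ring $A'$ with a prime $\fp$ such that $A'/\fp=V$ and $A'_\fp=\OO_{S,z}$. The class $\spe_{A'}(\sigma)$ equals $\spe_V(\sigma_z)$ by Lemma \ref{lem:sp}(a), and it is the image of $\sigma_y$ by Lemma \ref{lem:sp}(b).
\end{proof}

\subsection{Gluing in codimension one and the main result}
The corollary says that the values of $\sigma$ along different branches of a subscheme agree up to $\aone$-homotopy. The next lemma turns this into a stable section.

\begin{lem}
\label{lem:finite}
Let $\nu:\tilde Z\to Z$ be a finite morphism that is an isomorphism over the complement of a closed subscheme $D$, and put $\tilde D=\nu^{-1}(D)_{\rm red}$. For $E\in\SH^s_Z$, elements of $[\one,E_{\tilde Z}]$ and $[\one,E_D]$ that agree on $\tilde D$ are the restrictions of a single element of $[\one,E]$.
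\end{lem}

\begin{proof}
Let $j$ and $\tilde\jmath$ be the inclusions of $Z\setminus D$ into $Z$ and $\tilde Z$, and set $G=j^*E$. Comparing the localization sequences on $Z$ and $\tilde Z$, it suffices to show that $j_\sharp G\to\nu_*\tilde\jmath_\sharp G$ is an equivalence.

First consider the corresponding map of Nisnevich sheaves of spectra, in which $j_\sharp$ and $\tilde\jmath_\sharp$ are extension by zero, without $\aone$-localization. It is an equivalence over $Z\setminus D$. Let $W$ be the henselization of a smooth $Z$-scheme at a point above $D$. Then $W\times_Z\tilde Z$ is a finite disjoint union of henselizations of smooth $\tilde Z$-schemes at points above $\tilde D$. So both stalks at $W$ vanish, and the map of sheaves is an equivalence.

The $\aone$-localization of a Nisnevich sheaf of spectra $F$ is $U\mapsto|F(U\times\Delta^\bullet)|$, where $\Delta^\bullet$ is the cosimplicial affine space. No further sheafification is needed, since homotopy colimits of spectra preserve homotopy cartesian squares. This formula commutes with $\nu_*$, and the lemma follows.
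\end{proof}

\begin{prop}
\label{prop:codimtwo}
Let $X$ and $S$ be as in Theorem \ref{thm:proper}, and suppose the generic fiber has a rational point. Every reduced closed subscheme $Z\subset S$ has a closed subset $Z'$, empty or of dimension at most $\dim Z-2$, such that $e$ vanishes on $Z\setminus Z'$.
\end{prop}

\begin{proof}
Call a closed subset of $Z$ {\em small} if $\dim\OO_{Z,y}\geq2$ at each of its points $y$. We are free to remove small subsets finitely many times.

Let $\nu:\tilde Z\to Z$ be the normalization, which is finite. Choose a representative of $\sigma_z$ at each generic point $z$ of $Z$. By properness, the resulting rational map from $\tilde Z$ to $X$ is defined in codimension one. After removing a small subset of $Z$, it is an $S$-morphism $\tau:\tilde Z\to X$.

Let $D$ be the reduced non-normal locus of $Z$. We may assume $\dim\OO_{Z,y}=1$ at each generic point $y$ of $D$. Choose a representative $\rho_y$ of $\sigma_y$. By Corollary \ref{cor:branches}, at each point of $\tilde Z$ above $y$ the value of $\tau$ is $R$-equivalent to $\rho_y$. Nowhere dense closed subsets of $D$ are small, so we can spread out these finitely many points and chains of rational curves. We obtain an $S$-morphism $\rho:D\to X$ and a chain of $\aone$-homotopies over $S$ between $\tau|_{\tilde D}$ and $\rho\circ\nu|_{\tilde D}$.

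Lemma \ref{lem:finite} now gives a map $\one\to\Sus(X_Z)_+$ in $\SH^s_Z$ restricting to the classes of $\tau$ and $\rho$. Its composite with the structure map is an endomorphism of $\one$ that is the identity on $D$ and on $Z\setminus D$. By localization this endomorphism is invertible. Hence $X_Z$ has a stable section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Assume (i). Applying Proposition \ref{prop:codimtwo} repeatedly gives closed subsets $S=Z_0\supset Z_1\supset\cdots$, with $Z_r$ empty or of dimension at most $d-2r$, such that $e$ vanishes on each $Z_r\setminus Z_{r+1}$. For $n=\lfloor d/2\rfloor+1$ the set $Z_n$ is empty, so Lemma \ref{lem:strata} gives (ii). Condition (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm:general}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
\subsection{A non-vanishing criterion}
Let $S$ be a regular local scheme, and divide a regular system of parameters into $m$ non-empty blocks. Let $Z_i$ be the vanishing locus of the $i$-th block. For $I\subset[m]:=\{1,\dots,m\}$, put $Z_I=\bigcap_{i\in I}Z_i$. Thus $Z_\emptyset=S$, and $Z_{[m]}$ is the closed point. Let $\mathcal C_i$ be the full subcategory of $S$-schemes consisting of the connected objects of $\Sm_{Z_I}$, for all $I$ not containing $i$.

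\begin{prop}
\label{prop:criterion}
Let $X\in\Sm_S$. Suppose that for each $i\in[m]$ there are a birational, $\aone$-invariant presheaf of sets $G_i$ on $\mathcal C_i$ and maps
\[
X(W)\longrightarrow G_i(W)\stackrel{\chi_i}{\longrightarrow}H^0(W\times_SZ_i,\Z),
\]
natural in $W\in\mathcal C_i$, whose composite is constant with value $1$. If each $\chi_i$ vanishes identically on $G_i(Z_{[m]\setminus\{i\}})$, then $e_X^m$ has infinite order.
\end{prop}

\begin{proof}
For $I\subset[m]$ and $U\in\Sm_S$, set
\[
B_I(U)=\bigoplus_{W\in\pi_0(U\times_SZ_I)}\Z\Big[\prod_{i\notin I}G_i(W)\Big].
\]
The presheaf $HB_I$ is the direct image from $Z_I$ of an object of the kind considered in Lemma \ref{lem:birational}, so it lies in $\SH^s_S$. For $j\notin I$, define $B_I\to B_{I\cup\{j\}}$ on the summand of $W$ by
\[
(\gamma_i)_{i\notin I}\longmapsto\sum_{W'\in\pi_0(W\times_SZ_j)}\chi_j(\gamma_j)|_{W'}\cdot(\gamma_i|_{W'})_{i\notin I\cup\{j\}}.
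\]
Since the $\chi_j$ are natural, these maps form a commutative cube of presheaves. The maps $X\to G_i$ induce maps $X^{[m]\setminus I}\to B_I$. These form a morphism of cubes, because $\chi_j=1$ on the image of $X$. Passing to total cofibers gives a morphism $Q^{\wedge m}\to B$, where $B$ is the total cofiber of $I\mapsto HB_I$.

Cofibers in $\SH^s_S$ are computed sectionwise, so
\[
[\one,B]=\operatorname{coker}\Big(\bigoplus_{i}\Z\big[G_i(Z_{[m]\setminus\{i\}})\big]\xrightarrow{\ (\chi_i)\ }\Z\Big)=\Z .
\]
The image of $e^m$ in this group is the class of $1\in B_{[m]}(S)=\Z$.
\end{proof}

\subsection{A family of surfaces with only rational sections}
Let $k$ be an infinite field, and choose $r\geq3$ invertible in $k$. Let $A$ be an abelian surface over $k$, for instance a product of elliptic curves. By Bertini's theorem, a sufficiently ample line bundle on $A$ has sections $u,v,w$ without common zeros, such that $u$ and $v$ define smooth curves that pass through the origin and meet transversally.

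Put $T=\Spec k[a,b]_{\fm}$, where $\fm=(a,b)$. In homogeneous coordinates $(y:z)$ on $\pone$, set
\begin{gather*}
q=y^{r-2}z+ay^{r-1}+bz^{r-1},\\
\Phi=(1+b)\big(uy^r+vz^r+w(ay+bz)q\big)+a(u+av)(y^r-az^r).
\end{gather*}
Let $Y\subset A\times\pone\times T$ be the hypersurface $\Phi=0$.

\begin{lem}
\label{lem:surface}
The scheme $Y$ is smooth and projective over $T$, and $Y\to A\times T$ is finite away from the closed fiber. The set $Y(k(a,b))$ is non-empty, but none of its elements extends to a section over $T$.
\end{lem}

\begin{proof}
The closed fiber is $uy^r+vz^r=0$. On the chart $y=1$, the differential of this equation is $du+z^r\,dv+rvz^{r-1}\,dz$. At a singular point we would therefore have $z=u=0$ or $v=u=0$. The first case contradicts smoothness of $\{u=0\}$, and the second contradicts transversality. The other chart is symmetric. Thus $Y\to T$ is smooth along the closed fiber, hence everywhere by properness.

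Suppose all coefficients of the binary form $\Phi$ vanish at a point of $A\times T$ outside the closed fiber. The coefficients of $y^{r-1}z$ and $y^{r-2}z^2$ are $wa'$ and $wb'$, where $a'\equiv a$ and $b'\equiv b$ modulo $\fm^2$. As $a',b'$ generate $\fm$, we get $w=0$. The coefficients of $y^r$ and $z^r$ are then obtained from $(u,v)$ by a matrix congruent to the identity modulo $\fm$. So $u=v=0$ as well, a contradiction. This proves finiteness.

A $k(a,b)$-point of $Y$ lies over a point $\alpha\in A(k(a,b))=A(k)$. Suppose $(u(\alpha),v(\alpha))\neq(0,0)$. Then the reduction of $\Phi(\alpha)$ modulo $1+b$ is a non-zero multiple of $y^r-az^r$, which has no zero in $\pone(k(a))$. Hence $\Phi(\alpha)$ has no zero in $\pone(k(a,b))$.

If $u(\alpha)=v(\alpha)=0$, as happens at the origin, then $\Phi(\alpha)$ is a non-zero multiple of $(ay+bz)q$. The polynomial $q$ is linear in $a$ with coprime coefficients, so by Gauss's lemma it is irreducible over $k(a,b)$. Its degree in $y,z$ is at least $2$. The only rational zero of $\Phi(\alpha)$ is therefore $(b:-a)$, which is not defined at the closed point of $T$.
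\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
It suffices to treat $d=2m$. For $d=2m+1$ one pulls back along a coordinate projection, which has a section. Use coordinates $a_1,b_1,\dots,a_m,b_m$ on $S$, with blocks $(a_i,b_i)$. Let $X_i$ be the pullback of $Y$ along $(a_i,b_i):S\to T$, and put $X=X_1\times_S\dots\times_SX_m$. By Lemma \ref{lem:surface}, $X$ is smooth and projective over $S$, and its generic fiber has a rational point.

For $W\in\mathcal C_i$, the subscheme $W_i=W\times_SZ_i$ is regular, and is empty or of pure codimension $2$. Define
\[
G_i(W)=X_i(W\setminus W_i).
\]
A rational $S$-map $\gamma$ from $W$ to $X_i$ has components $\alpha:W\dashrightarrow A$ and $\beta:W\dashrightarrow\pone$. Since $W$ is essentially smooth over $k$, Weil's extension theorem shows that $\alpha$ is a morphism. By normality of $W$ and the finiteness in Lemma \ref{lem:surface}, $\gamma$ is then defined on $W\setminus W_i$. Thus $G_i$ is birational. It is $\aone$-invariant because $A$ contains no rational curves, again by finiteness.

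Locally write $\beta=(g:h)$ with $g,h$ coprime. The indeterminacy locus of $\gamma$ is $\{g=h=0\}$. It has pure codimension $2$ and lies in $W_i$, so it is a union of connected components of $W_i$. Let $\chi_i(\gamma)$ be $0$ on these components and $1$ on the others.

To check naturality, let $W'\to W$ be a morphism in $\mathcal C_i$. Where $\gamma$ is defined, so is its pullback. Near a point where $\gamma$ is not defined, the set $\{g=h=0\}$ equals $W_i$. Its preimage is $W'_i$, which again has codimension $2$. So the pullbacks of $g$ and $h$ remain coprime, and the pullback of $\gamma$ is not defined above that point.

The projection $X\to X_i$ gives a map $X\to G_i$, and $\chi_i=1$ on its image. Finally, $Z_{[m]\setminus\{i\}}\cong T$, so $\chi_i$ vanishes on $G_i(Z_{[m]\setminus\{i\}})$ by Lemma \ref{lem:surface}. Proposition \ref{prop:criterion} shows that $e_X^m$ has infinite order.
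\end{proof}

\subsection{Dropping properness or regularity}
\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)}]
Let $\kappa$ be the residue field and $x_1,\dots,x_d$ a regular system of parameters, each forming its own block. As $\kappa$ is not large, there is a smooth affine $\kappa$-curve $C_0$ with exactly one rational point $c$. After shrinking $C_0$ around $c$, lift a standard smooth presentation to obtain a smooth affine curve $C$ over $S$. Also lift a uniformizer at $c$ to a function $h$ on $C$. By Hensel's lemma $c$ extends to a section, and $h:C\to\aone_S$ is \'etale along it. Let $U\subset C$ be the locus where $h$ is invertible. Completing along the section shows that each fiber $U_s$ has a $\kappa(s)((t))$-point. On the other hand, $U(\kappa)=\emptyset$.

Choose a closed immersion $U\subset\A^r_S$ with coordinates $u_1,\dots,u_r$. Define $Y_i\subset U\times\A^r$ by
\[
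y_j^2-y_j=x_iu_j^2,\qquad 2y_j-1\ \text{invertible}\qquad(1\leq j\leq r).
\]
These equations are a variant of Julia Robinson's definition of $\Z_p$ in $\Q_p$. The map $Y_i\to U$ is \'etale, and it has the section $y=0$ over $Z_i$. Hence the smooth affine $S$-scheme
\[
X=X_1\times_S\dots\times_SX_d,\qquad X_i=Y_i\sqcup(S\setminus Z_i),
\]
satisfies condition (i) of Theorem \ref{thm:general}.

Let $P_i$ be the closure of $Y_i$ in the product of the $r$ projective conics $y_j^2-y_jz_j=x_iu_j^2$ over $S$. The scheme $Z_{[d]\setminus\{i\}}$ is the spectrum of a discrete valuation ring $V$ with uniformizer $x_i$. We claim that $P_i$ has no point over the fraction field of $V$. Such a point has all $z_j\neq0$, because $x_i$ is not a square, so we may take $z_j=1$. If $u_j$ had negative valuation, then $y_j^2-y_j$ would have odd negative valuation, which is impossible. Thus $(u_1,\dots,u_r)\in U(V)$, contradicting $U(\kappa)=\emptyset$.

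For $W\in\mathcal C_i$, put $G_i(W)=\{0,1\}$ if $P_i$ has a point over the function field of $W$, and $G_i(W)=\{0\}$ otherwise. By the Lang--Nishimura lemma, $G_i$ is a subpresheaf of the constant presheaf $\{0,1\}$. It is birational by definition, and it is $\aone$-invariant because $\aone_W\to W$ has a section. Let $\chi_i$ send an element to the constant function with that value.

Send a morphism $W\to X$ to $1\in G_i(W)$ if its $i$-th component lands in $Y_i$, and to $0$ otherwise. In the second case $W\times_SZ_i$ is empty, so the composite with $\chi_i$ is always $1$. By the claim, $G_i(Z_{[d]\setminus\{i\}})=\{0\}$. Proposition \ref{prop:criterion} shows that $e_X^d$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(c)}]
We use Schwarz's cup-length argument. Let $N$ be a nodal cubic over $\C$, and let $N'\to N$ be its connected \'etale double cover. Put $S=N^d$ and $X=(N')^d$. Every field-valued point of $N$ lifts to the normalization $\pone$, over which the cover splits. So every fiber of $X$ has a rational point.

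Singular cochains $U\mapsto C^*(U(\C),\Z/2)$ define a ring object $E$ of $\SH^s_S$ (see \cite{DI} for descent). The generator of $H^1(N(\C),\Z/2)$ vanishes on $N'(\C)$. Its pullbacks $\alpha_1,\dots,\alpha_d:\one\to\Sigma E$ along the $d$ projections therefore vanish on $X$, and so factor through $e$. Their product factors through $e^d$, and it is non-zero by the K\"unneth formula.
\end{proof}

\begin{rem}
The sheaf-theoretic condition of \cite[Theorem 1]{AH} also changes over a base. Let $X$ be smooth and proper over any $S$. By Theorem \ref{thm:general} and Hensel's lemma, $\bpi_0^s(X_+)\to\bpi_0^s(S_+)$ is an epimorphism if and only if every fiber has a rational point. This epimorphism need not split. For the family $Y\to T$ above, a splitting would give an element of $B_\emptyset(T)$ mapping to $1\in B_{\{1\}}(T)$, whereas the map between these groups is zero. For non-proper $X$, Theorem \ref{thm:sharp}(b) shows that even the epimorphism in Theorem \ref{thm:general}(iii) can require $n=d+1$, since over a henselian local scheme $[\one,E]$ is a stalk of $\bpi_0(E)$.
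\end{rem}

\begin{footnotesize}
\begin{thebibliography}{DM{\O}26}

\bibitem[AH11]{AH}
A.~Asok and C.~Haesemeyer.
\newblock Stable $\aone$-homotopy and $R$-equivalence.
\newblock {\em J. Pure Appl. Algebra}, 215:2469--2472, 2011.

\bibitem[AM11]{AM}
A.~Asok and F.~Morel.
\newblock Smooth varieties up to $\aone$-homotopy and algebraic $h$-cobordisms.
\newblock {\em Adv. Math.}, 227:1990--2058, 2011.

\bibitem[Ayo07]{Ayoub}
J.~Ayoub.
\newblock Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (II).
\newblock {\em Ast\'erisque}, 315, 2007.

\bibitem[DI04]{DI}
D.~Dugger and D.~Isaksen.
\newblock Topological hypercovers and $\aone$-realizations.
\newblock {\em Math. Z.}, 246:667--689, 2004.

\bibitem[DM{\O}26]{DMO}
A.~Dubouloz, K.~K. Madhavan Vijayalakshmi, and P.~A. {\O}stv{\ae}r.
\newblock Relative $\aone$-contractibility of smooth schemes.
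\newblock 2026. arXiv:2605.07638.

\bibitem[Gre66]{Greenberg}
M.~J. Greenberg.
\newblock Rational points in Henselian discrete valuation rings.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 31:59--64, 1966.

\bibitem[Koi21]{Koizumi}
J.~Koizumi.
\newblock Zeroth $\aone$-homology of smooth proper varieties.
\newblock 2021. arXiv:2101.04951.

\bibitem[Kol04]{Kollar}
J.~Koll\'ar.
\newblock Specialization of zero cycles.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 40:689--708, 2004.

\bibitem[KS15]{KS}
B.~Kahn and R.~Sujatha.
\newblock Birational geometry and localisation of categories.
\newblock {\em Doc. Math.}, Extra Volume Merkurjev:277--334, 2015.
\newblock With appendices by J.-L. Colliot-Th\'el\`ene and O.~Gabber.

\bibitem[Mai26]{Maity}
D.~Maity.
\newblock Schematic functorialities of birational motivic homotopy categories.
\newblock 2026. arXiv:2608.04793.

\bibitem[Mat17]{Mathew}
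A.~Mathew.
\newblock Examples of descent up to nilpotence.
\newblock 2017. arXiv:1701.01528.

\bibitem[Mor05]{MStable}
F.~Morel.
\newblock The stable $\aone$-connectivity theorems.
\newblock {\em $K$-Theory}, 35:1--68, 2005.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky.
\newblock $\aone$-homotopy theory of schemes.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 90:45--143, 1999.

\bibitem[Pop96]{Pop}
F.~Pop.
\newblock Embedding problems over large fields.
\newblock {\em Ann. of Math. (2)}, 144:1--34, 1996.

\bibitem[Sch66]{Schwarz}
A.~S. Schwarz.
\newblock The genus of a fiber space.
\newblock {\em Amer. Math. Soc. Transl. (2)}, 55:49--140, 1966.

\bibitem[Shi20]{Shimizu}
Y.~Shimizu.
\newblock Universal birational invariants and $\aone$-homology.
\newblock 2020. arXiv:2002.05918.

\bibitem[SS18]{SS}
J.~Schmidt and F.~Strunk.
\newblock Stable $\aone$-connectivity over Dedekind schemes.
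\newblock {\em Ann. K-Theory}, 3:331--367, 2018.

\bibitem[Sta]{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks Project}, chapter Resolution of Surfaces.
\newblock \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{footnotesize}
\end{document}
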